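# Kähler metrisability of c-projective structures is decided at order n+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a c-projective structure in complex dimension $n\ge2$ to come from a Kähler metric near any point of a dense open set. The condition is linear algebra on the $(n+1)$-jet of the connection, and the structure is not assumed to be generic. The order $n+1$ is optimal for every $n$. For complex surfaces both results hold in every signature.

## 1. Introduction

Let $M$ be a complex manifold of complex dimension $n\ge2$. A *c-projective structure* $[\nabla]$ is a class of smooth torsion-free connections preserving the complex structure, modulo the changes
$$\Gamma^i_{jk}\mapsto\Gamma^i_{jk}+\delta^i_j\Upsilon_k+\delta^i_k\Upsilon_j$$
of the complex Christoffel symbols. In holomorphic coordinates the class has a unique trace-free representative $\Pi^i_{jk}$. A Kähler or pseudo-Kähler metric is *compatible* if its Levi-Civita connection lies in $[\nabla]$.

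### Previous results

Compatible metrics correspond to nondegenerate solutions of a linear equation (Domashev–Mikeš [6], Matveev–Rosemann [9]). For $n=2$, Mettler [10] prolonged this equation to a connection of rank nine. He obtained two necessary conditions: the Liouville curvature vanishes, and the Weyl curvature satisfies an algebraic constraint.

The prolongation in all dimensions is given by Calderbank–Eastwood–Matveev–Neusser [4] and Frost [8]. As for any connection, differentiating its curvature repeatedly gives a test for parallel sections. The a priori order of that test is about $(n+1)^2$. Characterising metrisable structures is posed as an open problem in [2, §2.1], and the outlook section of [4] asks for a complete invariant obstruction.

In real projective geometry the problem is solved for surfaces by Bryant–Dunajski–Eastwood [3], and for generic three-dimensional structures by Eastwood [7].

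### New results

Say that a germ $g$ of a (pseudo-)Kähler metric *osculates $[\nabla]$ to order $k$ at $x$* if its symbols $\Pi(g)$ have the same $k$-jet at $x$ as $\Pi$. Thus osculation to order $k$ means that there is no obstruction of order at most $k$ at $x$.

Let $W^i_{jk\bar l}=-\partial_{\bar l}\Pi^i_{jk}$ be the $(1,1)$ Weyl curvature. In §3 we define a dense open set $M_0\subset M$. On $M_0\cap\{W\neq0\}$ we construct explicit invariant bundles of weighted Hermitian forms
$$F^1\supset F^2\supset F^3\supset\cdots .$$
The bundle $F^1$ consists of the solutions of the algebraic curvature constraint. Each later bundle is obtained by differentiating and solving linear algebraic equations.

**Theorem A.** *For $x\in M_0$ the following are equivalent.*

1. *There is a compatible positive definite Kähler metric near $x$.*
2. *Some positive definite Kähler metric osculates $[\nabla]$ to order $n+1$ at $x$.*
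3. *Either $[\nabla]$ is flat near $x$, or $W(x)\ne0$ and $F^{n+1}_x$ contains a positive definite form.*

*In the last case, $F^{n+1}_x$ is isomorphic to the space of germs at $x$ of solutions of the metrisability equation. For $n=2$, all of this also holds with "positive definite" replaced by "of signature $(1,1)$".*

**Theorem B.** *For every $n\ge2$ there is a real-analytic c-projective structure with the following properties.*

- *At every point it is osculated to order $n$ by a positive definite Kähler metric, and also by one of signature $(n-1,1)$.*
- *It has no compatible metric of any signature on any nonempty open set.*

The order is lower when $F^1$ is small.

**Theorem C.** *Let $x\in M_0$, $W(x)\ne0$ and $m=\dim F^1_x$. Suppose that a metric of any signature osculates $[\nabla]$ at $x$ to order $k$, where $k=2$ if $m=1$, $k=3$ if $m=2$, and $k=m+2$ otherwise. Then there is a compatible metric of that signature near $x$. Moreover, $m\le(n-1)^2+1$.*

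For a Kähler metric, $m=1$ whenever the curvature tensor has no infinitesimal unitary symmetries other than scalars (§4). So in the generic situation order two suffices in every dimension. Corollary 7 spells out the complete criterion for surfaces, the setting of [10].

We do not determine the optimal order for indefinite metrics when $n\ge3$. Some exceptional set $M\setminus M_0$ is unavoidable, since a smooth structure can be flat to infinite order at a point without being metrisable near it.

## 2. Preliminaries

### Connections and curvature

Let $e_1,\dots,e_n$ be a local frame of $T=T^{1,0}M$, and let $\theta$ be the column of dual $(1,0)$-forms. We use $\theta$ to identify the real tangent bundle with $T$. A star denotes conjugate transpose.

A connection in $[\nabla]$ is a matrix of 1-forms $\omega$ with $d\theta=-\omega\wedge\theta$. Its curvature $\Omega$ satisfies $\Omega\wedge\theta=0$ and $\Omega^{0,2}=0$. Put
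$$\Omega'=\Omega-\tfrac1{n+1}(\operatorname{tr}\Omega)I,\qquad\text{so that}\qquad\Omega=\Omega'+(\operatorname{tr}\Omega')I.$$
A c-projective change replaces $\omega$ by $\omega+\theta\Upsilon+(\Upsilon\theta)I$, where $\Upsilon$ is a row. It changes $\Omega'$ by a term $\theta\wedge P$, where $P$ is a row of 1-forms. The class of $\Omega'$ modulo such terms is the Weyl curvature, and its $(1,1)$-part is represented by $W$.

For $n\ge3$, let $L$ be the $(2,0)$-part of the Weyl curvature. For $n=2$, write $\Omega'^{\,2,0}=\theta\wedge P$ with $P$ of type $(1,0)$, and let $L=(d^\nabla P)^{2,0}$ be the Liouville curvature. In both cases $L$ is invariant, depends on the 2-jet of $\Pi$, and vanishes for pseudo-Kähler metrics. The structure is flat, that is, locally isomorphic to the standard one on $\mathbb C^n$, if and only if $W=0$ and $L=0$ [4, 10].

### The metrisability equation

Let $\mathcal H$ be the real bundle of Hermitian elements of $T\otimes\bar T$, tensored with the $\frac1{n+1}$-th power of the bundle of volume densities. On $\mathcal H$,
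$$\nabla\eta=d\eta+\omega\eta+\eta\omega^*-\tfrac2{n+1}(\operatorname{Re}\operatorname{tr}\omega)\eta,\qquad \Omega\cdot\eta=\Omega'\eta+\eta\Omega'^*.$$
For a subspace $V\subset T$, let $\operatorname{Herm}(V)\subset\mathcal H$ consist of the elements whose columns lie in $V$.

For a vector $X$ and a vector-valued 1-form $U$, both of the same density weight as $\mathcal H$, set
$$\delta X=X\theta^*+\theta X^*,\qquad\delta U=U\wedge\theta^*-\theta\wedge U^*.$$
Then $d^\nabla\delta X=\delta\nabla X$, and $\delta(\beta X)=\beta\wedge\delta X$ for every real 1-form $\beta$. For $u\neq0$,
$$\text{the real linear map }y\mapsto\delta u(y)=uy^*+yu^*\text{ has kernel }\mathbb R\,iu.\tag{1}$$

We use the following known fact [9; 2, §2.1]. The map $g\mapsto\eta_g=g^{-1}|\mathrm{vol}_g|^{1/(n+1)}$ is a bijection from compatible metrics to nondegenerate solutions of the *metrisability equation*
$$\nabla\eta=\delta X\quad\text{for some }X.\tag{2}$$
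A c-projective change adds $\delta(\eta\Upsilon^*)$ to $\nabla\eta$, so (2) is invariant.

**Lemma 1.** *Let $U$ be a vector-valued 1-form at a point.*

- *(a) If $\delta U$ vanishes on a real hyperplane $\ker\beta$, then $U=\rho\theta+\beta u$ with $\rho$ real. Hence $\delta U=\beta\wedge\delta u$.*
- *(b) If all entries of $\delta U$ are multiples of $\theta^1\wedge\bar\theta^1$, then $U=\rho\theta$ with $\rho$ real.*
- *(c) If $n\ge3$ and the off-diagonal entries in two rows of $\delta U$ vanish, then $\delta U=0$.*
- *(d) If one row of $\delta U$ vanishes, then $(\delta U)^{1,1}=0$.*

*Proof.* The $(i,j)$ entry is $U^i\wedge\bar\theta^j-\theta^i\wedge\bar U^j$. If it vanishes and $\theta^i,\bar\theta^j$ are independent, then for some $c\in\mathbb C$,
$$U^i\equiv c\,\theta^i\pmod{\bar\theta^j},\qquad\bar U^j\equiv c\,\bar\theta^j\pmod{\theta^i}.\tag{3}$$

(a) Take $\beta=\operatorname{Im}\theta^1$ and restrict to $\ker\beta$, where $\theta^1=\bar\theta^1=:t$. For $i\ge2$, the entries $(i,i)$ and $(i,1)$ give $U^i=\rho_i\theta^i$ with $\rho_i$ real, and $\bar U^1=\rho_it+c_i\theta^i$. The entry $(1,1)$ gives $(U^1+\bar U^1)\wedge t=0$, so $c_i=0$. Thus all $\rho_i$ agree and $U=\rho\theta$ on $\ker\beta$.

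(b) Apply (a) with $\beta=\operatorname{Im}\theta^1$. Then $\delta u$ vanishes on $\ker\theta^1$, so $u=0$ by (1).

(c) Let the rows be $a$ and $b$. There are at least two indices $j\ne a$, so (3) gives $U^a=c_a\theta^a$, and $\bar U^j\equiv c_a\bar\theta^j$ modulo $\theta^a$ for $j\ne a$. The same holds for $b$. For $j\neq a,b$ we get $\bar U^j=c_a\bar\theta^j=c_b\bar\theta^j$, and $j=b$ gives $\bar c_b=c_a$. So $U$ is a real multiple of $\theta$.

(d) If row $a$ vanishes, (3) gives $U=\rho\theta+u\bar\theta^a$ with $\rho$ real. Then $\delta U$ has no $(1,1)$-part. ∎

## 3. The test

Define
$$F^1=\{\eta\in\mathcal H:\ \Omega\cdot\eta=\delta U\text{ for some }U\}.$$
This is invariant, because $(\theta\wedge P)\eta+\eta(\theta\wedge P)^*=-\delta(\eta P^*)$.

**Lemma 2.** *If $W(x)\ne0$ and $\delta X$ takes values in $F^1_x$, then $X=0$.*

*Proof.* The complexification of $F^1_x$ contains $e_jX^*$ for every $j$. Use the connection $\Pi$, for which $(\Omega'^{\,i}_j)^{1,1}=W^i_{jk\bar l}\,\theta^k\wedge\bar\theta^l$. In the complexified defining equation of $F^1$, take the coefficient of $\theta^k\wedge\bar\theta^l$ in the entry $(i,p)$, with $p\ne l$ fixed. This gives
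$$W^i_{jk\bar l}\,\bar X^p=\delta^i_ja_k+\delta^i_kb_j$$
for some $a,b$. Both traces of $W$ vanish, so $na+b=a+nb=0$, and $a=b=0$. If $X\neq0$, choose coordinates in which every $X^p\ne0$. Then $W(x)=0$, a contradiction. ∎

We work on $\{W\ne0\}$. At each step below we restrict to the dense open set where the bundle map in question has locally constant rank.

The map $(\eta,X)\mapsto\nabla\eta-\delta X$ modulo $T^*M\otimes F^1$ is tensorial for $\eta$ in $F^1$. By Lemma 2 its kernel is the graph $X=\Lambda\eta$ of a linear map $\Lambda$ defined on a subbundle $F^2\subset F^1$. Extend $\Lambda$ linearly to $\mathcal H$, and define a connection on $\mathcal H$ by
$$D\eta=\nabla\eta-\delta(\Lambda\eta).$$
Let $\mathcal R$ be its curvature. Put
$$F^3=\{\eta\in F^2:\ D\eta\in T^*M\otimes F^2,\ \mathcal R\eta=0\},$$
$$F^{k+1}=\{\eta\in F^k:\ D\eta\in T^*M\otimes F^k\}\qquad(k\ge3).$$
Here $D\eta$ is computed from any local extension of $\eta$ to a section of $F^2$ or $F^k$ respectively. The conditions are tensorial and do not depend on the extension of $\Lambda$. A c-projective change replaces $\Lambda\eta$ by $\Lambda\eta+\eta\Upsilon^*$ and leaves $D$ unchanged. For every $k\geq1$, $D$ maps sections of $F^{k+1}$ to $F^k$-valued 1-forms.

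For an $\mathcal H$-valued 1-form $\Xi$ we have $d^D\Xi=d^\nabla\Xi+\delta(\Lambda\Xi)$. Consequently
$$\mathcal R\eta=\Omega\cdot\eta-\delta\big(\nabla(\Lambda\eta)-\Lambda D\eta\big).\tag{4}$$
In particular, **$\mathcal R\eta$ lies in the image of $\delta$ whenever $\eta\in F^1$.**

If $F^k=F^{k+1}$ for some $k\ge2$, the chain is constant from there on. So only finitely many restrictions are needed.

Let $M_0$ be the set of points having a neighbourhood on which

- each of $W$ and $L$ vanishes either identically or nowhere, and
- if $W\ne0$, all $F^k$ have constant rank.

This set is open and dense.

**Lemma 3.** *Let $x\in M_0$, $W(x)\neq0$ and $k\ge2$.*

- *(a) If $g$ osculates to order $k$ at $x$, then $\eta_g(x)\in F^k_x$.*
- *(b) If $F^k=F^{k+1}$, then evaluation at $x$ is an isomorphism from germs of solutions of (2) onto $F^k_x$.*

*Proof.* (a) Write $O(j)$ for a section whose $(j-1)$-jet at $x$ vanishes. If a bundle map of constant rank sends a section to $O(j)$, then that section differs by $O(j)$ from a section of the kernel. Below, $\eta_j$ denotes a section of $F^j$.

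For $\eta=\eta_g$ there is $X$ with $\nabla\eta-\delta X=O(k+1)$. Hence $\Omega\cdot\eta-\delta\nabla X=O(k)$, so $\eta=\eta_1+O(k)$. Next, $\nabla\eta_1-\delta X=O(k-1)$, so $(\eta,X)=(\eta_2,\Lambda\eta_2)+O(k-1)$. Therefore $D\eta=O(k-1)$ and $\mathcal R\eta=O(k-2)$.

If $\eta=\eta_j+O(k+1-j)$ with $2\le j<k$, then $D\eta_j$ and $\mathcal R\eta_j$ are $O(k-j)$. So $\eta=\eta_{j+1}+O(k-j)$. By induction $\eta=\eta_k+O(1)$.

(b) A solution of (2) is a $D$-parallel section of every $F^j$. Conversely, if $F^k=F^{k+1}$, then $D$ restricts to a flat connection on $F^k$, and its parallel sections solve (2). ∎

The main work is to show that the chain stops early.

**Proposition 4.** *Consider a connected open subset of $M_0\cap\{W\ne0\}$, and let $m=\operatorname{rank}F^1$. Suppose that $F^k$ contains a nondegenerate element at some point. Then $F^k=F^{k+1}$ in each of the following cases:*

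- *(a) $k=m+2$;*
- *(b) $m=1$ and $k=2$, assuming $L=0$ if $n=2$;*
- *(c) $m\le2$ and $k=3$;*
- *(d) $k=n+1$ and the element is definite.*

Part (a) is immediate, since the $m+1$ bundles $F^2,\dots,F^{m+2}$ have ranks between $1$ and $m$. The other parts are proved in §§5–6. As ranks are constant, we may pass freely to smaller nonempty open sets in those proofs. In particular, we may assume that $F^k$ has a nondegenerate section, definite in case (d).

**Proof of Theorems A and C from Proposition 4.** A compatible metric osculates to every order. Conversely, suppose that $g$ osculates to the stated order $k\ge2$. Then $L(x)=0$, so $L=0$ near $x$.

If $W(x)=0$, the structure is flat near $x$ and has compatible metrics of every signature. Otherwise $\eta_g(x)\in F^k_x$ by Lemma 3(a).

Whenever $F^k_x$ contains a form of the required signature, Proposition 4 and Lemma 3(b) extend it to a solution of (2), and identify $F^k_x$ with the solution space. The extension has the same signature near $x$. The bound on $m$ is Lemma 5(a) below. For $n=2$ it gives $m\le2$, so Proposition 4(c) applies in both signatures. ∎

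## 4. The structure of $F^1$

Let $\eta\in F^1_x$ be nondegenerate, with $\Omega\cdot\eta=\delta U$. Define $P$ and $R$ by
$$\eta P^*=-U,\qquad R=\Omega-\theta\wedge P-\operatorname{tr}(\theta\wedge P)I.\tag{5}$$
The matrix $\Omega'-\theta\wedge P$ is skew-Hermitian for $\eta$, and $R$ is obtained from it by adding its trace times $I$. Thus $R\eta+\eta R^*=0$. Also $R\wedge\theta=0$ and $R^{0,2}=0$, so $R$ has type $(1,1)$.

Hence $R$ is an algebraic Kähler curvature tensor for $\eta^{-1}$, with the same Weyl curvature as $\Omega$. In particular $R\ne0$ if $W(x)\ne0$.

**Lemma 5.** *Suppose that $W(x)\ne0$, that $\eta\in F^1_x$ is nondegenerate, and that $m=\dim F^1_x$.*

- *(a) We have $m\le(n-1)^2+1$.*
- *(b) If $\eta$ is definite and $m\ge3$, there is a splitting $T_x=V_0\oplus V_1\oplus\dots\oplus V_r$ with $r\ge1$, where only $V_0$ may be zero, such that*
$$F^1_x=\operatorname{Herm}(V_0)\oplus\mathbb R\eta_1\oplus\dots\oplus\mathbb R\eta_r,\tag{6}$$
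*where $\eta_i\in\operatorname{Herm}(V_i)$ is definite.*

The first part of the proof adapts the algebraic Fubini argument of Bolsinov–Kiosak–Matveev [1]; compare [5]. The splitting is of the kind used by Szabó [11].

*Proof.* We may assume $m\ge3$. Write elements of $\mathcal H_x$ as $A\eta$, with $A$ self-adjoint. The form $\Theta=\theta\wedge\theta^*\eta^{-1}$ identifies $(1,1)$-bivectors with $\operatorname{End}T_x$. This makes $R$ an endomorphism of $\operatorname{End}T_x$, symmetric for the trace form.

Let $A\eta\in F^1_x$. Then $[R,A]\eta$ lies in the image of $\delta$. Taking $(1,1)$-parts gives $[R(Y),A]=BY-YB^\dagger$ for all $Y$, where $B$ is some endomorphism and $B^\dagger$ is its adjoint. Taking traces shows $B=B^\dagger$. Thus $\operatorname{ad}_A\circ R=-\operatorname{ad}_B$, and transposing gives
$$\operatorname{ad}_A\circ R=-\operatorname{ad}_B=R\circ\operatorname{ad}_A.\tag{7}$$
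This step does not use $m\geq3$. It shows that $iA$ is an infinitesimal symmetry of $R$, which justifies the remark after Theorem C.

For two such pairs $(A,B)$ and $(A',B')$, computing $\operatorname{ad}_{A'}R\operatorname{ad}_A$ in two ways gives
$$\operatorname{ad}_{B'}\operatorname{ad}_A=\operatorname{ad}_{A'}\operatorname{ad}_B.$$
Identify the map $Y\mapsto CYC'$ with $C\otimes C'$, and reduce both factors modulo $I$. We get $B'\cdot A=A'\cdot B$ in the symmetric algebra of $\operatorname{End}T_x/\mathbb CI$. If $A,A'$ are independent modulo $I$, unique factorisation gives $B\equiv bA$ and $B'\equiv bA'$ modulo $I$, with $b$ real. Since $m\geq3$, one number $b$ works for all $A$.

Put $Z=R+b(\Theta+(\operatorname{tr}\Theta)I)$. This is another algebraic Kähler curvature tensor with the same Weyl curvature, and $[Z,A]=0$. Conversely, $[Z,A]=0$ implies $A\eta\in F^1_x$. So $F^1_x$ is the self-adjoint part of the commutant of the values of $Z$.

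These values are not all scalar. Indeed, if $Z=\zeta I$ with $\zeta$ of type $(1,1)$, then $\zeta\wedge\theta=0$ forces $Z=0$ and $W(x)=0$. The commutant of a nonscalar matrix has dimension at most $(n-1)^2+1$. This proves (a).

For (b), let $V_0$ be the common kernel of the values of $Z$. These values span a space closed under adjoints, so $V_0^\perp$ splits into irreducible subspaces $V_1,\dots,V_r$. The Bianchi identity says that $Z(y,\bar w)y'=Z(y',\bar w)y$. Hence the operators $Z(y,\bar w)$ with $y\in V_i$ vanish on every $V_j$ with $j\ne i$, and they do not all vanish on $V_i$. The $V_i$ are therefore nontrivial and pairwise inequivalent. Schur's lemma gives (6). ∎

## 5. Ranks one and two

### Proof of Proposition 4(b)

Here $F^1=F^2$ is a line bundle, so the assertion follows from the next lemma.

**Lemma 6.** *Let $\eta$ be a nondegenerate section of $F^2$ with $D\eta=\alpha\eta$. If $n=2$, assume $L=0$. Then $\mathcal R\eta=d\alpha\,\eta=0$.*

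*Proof.* By (4), $d\alpha\,\eta=\delta U$ for some $U$. Diagonalise $\eta$. If $n\ge3$, Lemma 1(c) finishes the proof.

Let $n=2$. By (3), applied to the off-diagonal entries, the $(1,1)$-part of the $j$-th diagonal entry of $\delta U$ is a multiple of $\theta^j\wedge\bar\theta^j$. This holds for both $j$, so $(d\alpha)^{1,1}=0$.

Choose $\nabla$ with $\Lambda\eta=0$. Then $\Omega\cdot\eta=d\alpha\,\eta$, so $\Omega'^{\,2,0}=\Phi I$ with $\Phi=(d\alpha)^{2,0}$. The row $P$ defining $L$ is $P_j=\Phi(e_j,\cdot)$. Therefore $L=0$ says that $\nabla^{1,0}\Phi=0$. The Ricci identity then gives
$$0=\operatorname{tr}\Omega^{2,0}\otimes\Phi=6\,\Phi\otimes\Phi.$$
So $\Phi=0$, and the real form $d\alpha$ vanishes. ∎

### Proof of Proposition 4(c)

Suppose that $F^3\ne F^4$. Then $F^2\ne F^3$. So $F^1=F^2$ has rank two and is $D$-parallel, and $F^3=\ker\mathcal R|_{F^1}$ is spanned by a nondegenerate section $\eta$. Complete $\eta$ to a frame $\eta,\xi$ of $F^1$ and write
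$$D\eta=\alpha\eta+\beta\xi,\qquad D\xi=\alpha'\eta+\varepsilon\xi.$$
We have $\beta\ne0$ and $\mathcal R\xi\ne0$.

The Bianchi identity gives $0=d^D(\mathcal R\eta)=\beta\wedge\mathcal R\xi$. By (4) and Lemma 1(a),
$$\mathcal R\xi=\beta\wedge\delta u,\qquad u\ne0.$$
Hence $\delta u(\ker\beta)\subset F^1$. By (1), this space has dimension at least $2n-2$, with equality only if $iu\in\ker\beta$. Therefore
$$n=2,\qquad iu\in\ker\beta,\qquad F^1=\delta u(\ker\beta).$$
This plane contains no definite form. So the proof is complete except for surfaces of split signature, which we now treat.

The $\xi$-component of $\mathcal R\eta=0$ is $d\beta=(\alpha-\varepsilon)\wedge\beta$. Thus $\ker\beta$ is integrable. Write $\doteq$ for equality after restriction to its leaves. The Bianchi identity $d^D(\mathcal R\xi)=\varepsilon\wedge\mathcal R\xi$ gives
$$\delta\big(\nabla u+(\alpha-2\varepsilon)u+\Lambda\delta u\big)\doteq0.$$
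Choose $e_1$ to be a real multiple of $u$, and let $\Lambda^{(2)}$ be the second component of $\Lambda$. Lemma 1(a) yields
$$\omega^2_1+\Lambda^{(2)}(\delta e_1)\doteq\rho\,\theta^2,\qquad\rho\text{ real}.\tag{8}$$
Every $\chi\in F^1$ has vanishing $(2,2)$ entry. Denote its $(2,1)$ entry by $f_\chi$. The vanishing of the $(2,2)$ entry of $D\chi$ reads
$$\operatorname{Re}(\bar f_\chi\,\omega^2_1)=\operatorname{Re}\big(\overline{\Lambda^{(2)}\chi}\;\theta^2\big).\tag{9}$$

**Case 1: $u\in\ker\beta$.** Choose $e_2\in\ker\beta$ and write $\theta^2=s+it$. Then $\beta$ is a multiple of $t$, and $F^1$ is spanned by
$$\xi_0=e_1e_1^*,\qquad\eta_0=e_1e_2^*+e_2e_1^*.$$
Moreover $\delta e_1\doteq2\operatorname{Re}\theta^1\,\xi_0+s\,\eta_0$.

By (9), $\Lambda^{(2)}\xi_0=0$, so we can choose $\nabla$ with $\Lambda\xi_0=0$. Then $D\xi_0=\nabla\xi_0$ has values in $F^1$. Hence $\gamma=\omega^2_1$ is real, and $D\xi_0\equiv\gamma\eta_0$ modulo $\xi_0$.

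Put $p=\Lambda^{(2)}\eta_0$. Equation (9) gives $\gamma=\operatorname{Re}(\bar p\,\theta^2)$, and (8) gives $\operatorname{Re}p+p=\rho$. So $p$ is real and $\gamma=ps$.

The $\eta_0$-component of $\mathcal R\xi_0$ has the form $d\gamma+\gamma\wedge(\cdots)$. It is also a nonzero multiple of $t\wedge s$, because the degenerate form $\xi_0$ is not in $F^3$. Thus $p\ne0$ on some open set, and there $ds\wedge s=0$. We also have $dt\wedge t=0$. But $d\theta^2=-\gamma\wedge\theta^1-\omega^2_2\wedge\theta^2$ implies
$$dt\wedge t-ds\wedge s=-p\,s\wedge\operatorname{Im}\theta^1\wedge t\ne0,$$
a contradiction.

**Case 2: $u\notin\ker\beta$.** Let $e_2$ span the complex line in $\ker\beta$. Then $\beta$ is a multiple of $\operatorname{Re}\theta^1$, and $F^1$ consists of all off-diagonal Hermitian matrices. Choose $\nabla$ with $\Lambda\eta=0$.

Equation (9) holds for all complex values of $f_\chi$. So, for some functions $p_0,p$,
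$$\omega^2_1=p_0\theta^2+p\bar\theta^2,\qquad\Lambda^{(2)}\chi=\bar p_0f_\chi+p\bar f_\chi.$$
The $\bar\theta^2$-coefficient of (8) gives $2p=0$. Then $\Lambda\eta=0$ gives $p_0=0$. Thus the line $\mathbb Ce_1$ is parallel and contains $\Lambda(F^1)$.

By (4), every section $\chi$ of $F^1$ now satisfies $\Omega\cdot\chi=\delta(\varphi_\chi e_1)$ for a complex 1-form $\varphi_\chi$ with
$$\varphi_\chi e_1\doteq\nabla(\Lambda\chi)-\Lambda D\chi.\tag{10}$$
In particular $\varphi_\eta\doteq0$. Put $\psi=\Omega^2_2+\overline{\Omega^1_1}-\frac23\operatorname{Re}\operatorname{tr}\Omega$. The $(2,1)$ and $(1,1)$ entries of $\Omega\cdot\chi=\delta(\varphi_\chi e_1)$ are
$$f_\chi\psi=-\theta^2\wedge\bar\varphi_\chi,\qquad2\operatorname{Re}(f_\chi\Omega^1_2)=\varphi_\chi\wedge\bar\theta^1-\theta^1\wedge\bar\varphi_\chi.\tag{11}$$
The first equation, for $\chi=\eta$, gives $\psi\doteq0$. For general $\chi$ it then gives $\bar\varphi_\chi=q_\chi\theta^2+q'_\chi\beta$. The $(2,0)$-part of the second equation is
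$$f_\chi(\Omega^1_2)^{2,0}=-q_\chi\,\theta^1\wedge\theta^2.$$
Since $q_\eta=0$ and $f_\eta\neq0$, all $q_\chi$ vanish. Hence $\varphi_\chi\doteq0$ for all $\chi$, and $\Omega^1_2\doteq0$ by (11).

If $\Lambda$ vanished identically on $F^1$, the $(2,1)$ entry of $\mathcal R\chi$ would be $f_\chi\psi$. Then $\mathcal R\eta=0$ would imply $\mathcal R\xi=0$. So we may assume that $\Lambda|_{F^1}$ is nowhere zero.

The connection $D$ on $F^1$ is flat along the leaves. By (10), $\Lambda$ sends its parallel sections to parallel sections of the weighted line $\mathbb Ce_1$. That line is therefore flat along the leaves:
$$\Omega^1_1-\tfrac23\operatorname{Re}\operatorname{tr}\Omega\doteq0.$$
Since $\operatorname{Re}\psi=\frac13\operatorname{Re}\operatorname{tr}\Omega$ and $\psi\doteq0$, we get $\Omega^1_1\doteq\Omega^2_2\doteq0$. Also $\Omega^2_1=0$. Thus $\Omega\doteq0$.

Form $R$ as in (5), with $U=\varphi_\eta e_1$. Then $P\doteq0$ and $P_1=0$, so $R\doteq0$ and $R^2_1=0$. As $R$ has type $(1,1)$, it equals $C\,\theta^1\wedge\bar\theta^1$ for a matrix $C$. The identity $R\wedge\theta=0$ gives $Ce_2=0$, so only $C^1_1$ can be nonzero. Finally, $C\eta$ is Hermitian and $\eta$ is off-diagonal, so $C^1_1=0$. Hence $R=0$, contradicting $W\ne0$. ∎

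Lemmas 3, 5(a) and 6, together with Proposition 4(c), give the following criterion.

**Corollary 7 (surfaces).** *Let $n=2$, $x\in M_0$ and $W(x)\ne0$. There is a compatible metric of a given signature near $x$ if and only if one of the following holds.*

1. *Near $x$, the bundle $F^2$ is spanned by one section $\eta$ of that signature, $D\eta$ is proportional to $\eta$, and $L=0$.*
2. *The bundle $F^2=F^1$ has rank two, and $\mathcal R$ annihilates an element of $F^1_x$ of that signature.*

## 6. The definite case: proof of Proposition 4(d)

By part (c) we may assume $m\ge3$. Then $n\ge3$ by Lemma 5(a).

Subspaces of the form (6) make up finitely many $GL(n,\mathbb C)$-orbits in a Grassmannian. These orbits are locally closed submanifolds. So on some nonempty open set $F^1$ stays in one orbit, and there (6) holds locally for a smooth splitting of $T$.

Put $K^k=F^k\cap\operatorname{Herm}(V_0)$, and let $\pi:T\to T/V_0$ be the projection. Note that $\operatorname{rank}F^k/K^k\le r$. We use frames adapted to the splitting in which the $\eta_i$ are diagonal. We shrink the open set so that all spaces below have constant rank.

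**Step 1. We may assume $\Lambda(K^2)\subset V_0$.**

Let $h$ be a section of $K^2$ and put $X=\Lambda h$. Since $\pi(\nabla h)\pi^*=0$ and $Dh$ has values in $F^1$, the matrix $y(\pi X)^*+(\pi X)y^*$ is diagonal for every $y\in T/V_0$. If $\operatorname{rank}T/V_0\ge2$, this forces $\pi X=0$.

Otherwise $r=1$ and $V_1=\mathbb Ce_n$. For $j,l<n$, evaluate the $(n,j)$ entry of $Dh$, which vanishes, on $\bar e_l$. This gives
$$Ch=X^nI,\qquad C_{li}=\omega^n_i(\bar e_l)\quad(i,l<n).$$
If $X^n\ne0$ for some $h$, then $C$ is invertible and $K^2\subset\mathbb C\,C^{-1}$ has real rank one. Thus $\operatorname{rank}F^2\le2$. Since $F^4\supset F^{n+1}\ne0$, two of $F^2,F^3,F^4$ coincide, and the proposition follows.

**Step 2. For $k\geq2$, $K^k=\operatorname{Herm}(N_k)$ for complex subbundles $N_k\subset V_0$.**

Let $\sigma v=\pi\nabla v$ be the second fundamental form of $V_0$. By Step 1, an element $h\in K^1$ lies in $K^2$ exactly when $\sigma h=(\pi\theta)X^*$ for some $X\in V_0$, and then $X=\Lambda h$. Hence
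$$K^2=\operatorname{Herm}(N_2),\qquad N_2=\{v\in V_0:\ \sigma v\in\mathbb C\,\pi\theta\}.$$
Choose a row $\Upsilon$ with $\sigma v=-(\Upsilon v)\pi\theta$ on $N_2$, and change $\nabla$ by $\Upsilon$. Now $\sigma=0$ on $N_2$. So $\Lambda=0$ and $D=\nabla$ on $K^2$.

For a subbundle $N\subset T$, let $N'$ be the kernel of its second fundamental form. The kernel of the second fundamental form of $\operatorname{Herm}(N)$ is $\operatorname{Herm}(N')$. Since $D$ maps sections of $K^2$ to $K^1$-valued forms, we obtain
$$K^3=\{h\in\operatorname{Herm}(N_2'):\ \mathcal Rh=0\}.$$
For a section $h$ of $\operatorname{Herm}(N_2')$, the form $Dh=\nabla h$ is $K^2$-valued. So $\mathcal Rh=\Omega\cdot h$, and this form is $K^1$-valued. By Lemma 1(d) it has no $(1,1)$-part. Its $(2,0)$-part is $\Omega'^{\,2,0}h$. Therefore
$$K^3=\operatorname{Herm}(N_3),\qquad N_3=N_2'\cap\ker\Omega'^{\,2,0}.$$
For $k\ge3$ we get inductively $K^{k+1}=\operatorname{Herm}(N_{k+1})$ with $N_{k+1}=N_k'$.

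**Step 3. Counting.**

Put
$$d_k=\operatorname{rank}_{\mathbb C}N_k+\operatorname{rank}F^k/K^k.$$
Both summands are nonincreasing in $k$, and $d_k=d_{k+1}$ only if $F^k=F^{k+1}$. Moreover $d_2\le\operatorname{rank}V_0+r\le n$ and $d_{n+1}\ge1$.

Suppose, for a contradiction, that $F^{n+1}\ne F^{n+2}$. Then $d_2>\dots>d_{n+1}$, so
$$d_k=n+2-k\qquad(2\le k\le n+1).$$
The equality $d_2=n$ means that $F^1=F^2$ and that $V_1,\dots,V_r$ are lines. So $F^1$ is $D$-parallel and $F^3=\ker\mathcal R|_{F^1}$.

If $r\ge2$, then (4) and Lemma 1(c) give $\mathcal R|_{F^1}=0$, contradicting $F^2\ne F^3$. So $r=1$. As $F^{n+1}$ contains a definite form, $F^k/K^k$ has rank one for $k\le n+1$. Hence
$$\operatorname{rank}N_k=n+1-k\qquad(2\le k\le n+1).$$

**Step 4. This extremal chain is impossible.**

For $2\le k\le n$, let $v_k$ span $N_k$ modulo $N_{k+1}$. For $3\le k\le n$,
$$\nabla v_k\equiv\sigma_kv_{k-1}\pmod{N_k},$$
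where $\sigma_k$ is a nonzero complex 1-form.

Write $F^{n+1}=\mathbb R\eta$. Then $F^n=\mathbb R\eta\oplus\mathbb Rv_nv_n^*$, and $D\eta=\alpha\eta+\beta\,v_nv_n^*$ with $\beta$ real and nonzero. Modulo $F^n$,
$$0=\mathcal R\eta\equiv-\beta\wedge(\sigma_nv_{n-1}v_n^*+\bar\sigma_nv_nv_{n-1}^*).$$
So $\sigma_n$ is a multiple of $\beta$.

For $4\le k\le n$ we have $\Omega\cdot(v_kv_k^*)=\mathcal R(v_kv_k^*)=0$, so $\Omega v_k$ is proportional to $v_k$. On the other hand,
$$\Omega v_k\equiv-\sigma_k\wedge\sigma_{k-1}\,v_{k-2}\pmod{N_{k-1}}.$$
By descending induction, $\sigma_3$ is a multiple of $\beta$. Rescale $v_2$ so that $\sigma_3=\beta$. Then
$$D(v_3v_3^*)\equiv\beta\xi\pmod{F^3},\qquad\xi=v_2v_3^*+v_3v_2^*\in F^1\setminus F^3.$$

Differentiating $\mathcal R(v_3v_3^*)=0$ gives $\beta\wedge\mathcal R\xi=0$. By Lemma 1(a), $\mathcal R\xi=\beta\wedge\delta u$, and $u\ne0$ because $\xi\notin F^3$. Thus $\delta u(\ker\beta)\subset F^1$.

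Split vectors according to $T=V_0\oplus V_1$. Elements of $F^1$ are block diagonal, so
$$y_0u_1^*+u_0y_1^*=0\qquad\text{for all }y\in\ker\beta.$$
Taking $0\ne y\in V_0\cap\ker\beta$ gives $u_1=0$. Taking $y\in\ker\beta\setminus V_0$ then gives $u_0=0$. This contradiction completes the proofs of Proposition 4 and of Theorems A and C. ∎

## 7. Sharpness: proof of Theorem B

### The example

Use coordinates $(z,w_0,\dots,w_{n-3},t)$ on $\mathbb C^n$. Put
$$Q(s)=s^{n-2}+\sum_{j=0}^{n-3}w_js^j,\qquad(s-z)^2Q(s)=\sum_{j=0}^nq_js^j.$$
For $n=2$ this means $Q=1$. Let $M=\{Q(z)\ne0\}$. Define columns $p,\nu$ and a row $\phi$, all of length $n+2$, by
$$p=(q_0,\dots,q_n,t)^{\mathsf T},\qquad\nu=(1,\bar z,\dots,\bar z^{\,n},\bar z^{\,n+1})^{\mathsf T},\qquad\phi=(1,z,\dots,z^n,0).$$
Then $\mu=\phi\nu$ is real and positive.

The vectors $\partial_1p,\dots,\partial_np,p$ form a basis of $\mathcal T=\ker\phi$. Indeed, $p$ and its $w$- and $t$-derivatives span the vectors whose polynomial part is divisible by $(s-z)^2$, while $\partial_zp$ corresponds to $-2(s-z)Q(s)$. So the equation
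$$\partial_j\partial_kp=\Gamma^i_{jk}\,\partial_ip+a_{jk}\,p+b_{jk}\,\nu\tag{12}$$
defines a real-analytic torsion-free complex connection $\Gamma$. We take its c-projective class.

### Osculation

Fix a point with $z=z_0$. Let $\nu_0$ be obtained from $\nu$ by subtracting $(\bar z-\bar z_0)^{n+1}$ from the last entry. That entry now equals $\ell(1,\bar z,\dots,\bar z^n)$ for a linear form $\ell$. Consider the Hermitian form
$$\langle y,y\rangle=\sum_{j=0}^n|y_j|^2+\epsilon\,|y_{n+1}-\ell(y_0,\dots,y_n)|^2,$$
where $\epsilon\ne0$ is real and small. Then $\langle y,\nu_0\rangle=\phi y$, so $\mathcal T=\nu_0^\perp$.

Near the chosen point, $p$ and $\nu_0$ have positive norm. Hence the potential $K=\log\langle p,p\rangle$ defines a metric $g$ which is positive definite for $\epsilon>0$ and has signature $(n-1,1)$ for $\epsilon<0$.

Let $\Gamma_0$ be defined by (12) with $\nu_0$ in place of $\nu$. We claim that $g$ is compatible with $[\Gamma_0]$. Multiplying $p$ by a nowhere zero holomorphic function changes neither $g$ nor $[\Gamma_0]$. So at any given point we may assume $\langle p,p\rangle=1$ and $\langle\partial_ip,p\rangle=0$. There
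$$K_{jk\bar l}=\langle\partial_j\partial_kp,\partial_lp\rangle=(\Gamma_0)^i_{jk}K_{i\bar l},$$
which proves the claim.

The coefficients in (12) depend smoothly on the value of $\nu$, and $\nu-\nu_0$ has vanishing $n$-jet at the chosen point. So $g$ osculates $[\Gamma]$ to order $n$ there.

### Non-metrisability

Let $\hat\nabla$ be the connection on $\mathcal T$ given by differentiation followed by projection along $\nu$:
$$\hat\nabla y=dy+\mu^{-1}\nu\,(\phi'y)\,dz,\qquad\phi'=\partial_z\phi.$$
It is pulled back from the $z$-line, so its curvature is a multiple of $dz\wedge d\bar z$. In the frame $(\partial_ip,p)$ its matrix is
$$\begin{pmatrix}\omega&\theta\\a&0\end{pmatrix},\qquad\omega^i_j=\Gamma^i_{jk}\theta^k,\quad a_j=a_{jk}\theta^k,$$
where $\theta$ is the coordinate coframe and $\theta^1=dz$.

By (12), $\operatorname{tr}\omega=\partial\log\det(\partial_1p,\dots,\partial_np,p,\nu)$. This determinant is $\mu$ times a holomorphic function, so $\operatorname{Re}\operatorname{tr}\omega$ is exact. After multiplication by a positive function, any local solution of (2) therefore satisfies
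$$d\eta+\omega\eta+\eta\omega^*=\delta X.$$
We show that $\eta$ has rank at most one.

For a real function $\rho$, consider the Hermitian section $H$ of $\mathcal T\otimes\bar{\mathcal T}$ below. Its derivative has the indicated form:
$$H=\begin{pmatrix}\eta&-X\\-X^*&\rho\end{pmatrix},\qquad\hat\nabla H=\begin{pmatrix}0&U\\U^*&\beta\end{pmatrix},\qquad U=-dX-\omega X+\eta a^*+\rho\theta.$$
All entries of $d^{\hat\nabla}\hat\nabla H$ are multiples of $dz\wedge d\bar z$. Its upper left block is $-\delta U$. By Lemma 1(b), we can choose $\rho$ so that $U=0$.

The upper right block is then $\theta\wedge\beta$. So $dt\wedge\beta$ is a multiple of $dz\wedge d\bar z$, which forces $dt\wedge\beta=0$. As $\beta$ is real, $\beta=0$. Thus $H$ is parallel.

Now view $H$ as a Hermitian matrix of size $n+2$ with $\phi H=0$, and put $v=\mu^{-1}H\phi'^*$. Parallelism says that $H$ depends only on $z,\bar z$, and that
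$$H_{\bar z}=-v\nu^*,\qquad H_z=-\nu v^*.$$
With $\nu'=\partial_{\bar z}\nu$, equality of mixed derivatives gives
$$v_z\nu^*+v\nu'^*=\nu'v^*+\nu(v_z)^*.$$
Since $\nu$ and $\nu'$ are independent, this forces $v=f\nu'+h\nu$ for some functions $f,h$. Comparing the coefficients of $\nu'\nu'^*$ and $\nu\nu'^*$ shows that $f$ is real and $h=f_{\bar z}$. Hence $v=(f\nu)_{\bar z}$.

The Hermitian matrix $\tilde H=H+f\nu\nu^*$ is therefore holomorphic, and so constant. It satisfies
$$\tilde H\phi^*=f\mu\,\nu.$$
The entries on the left are polynomials in $\bar z$ of degree at most $n$. The first and last entries on the right are $f\mu$ and $f\mu\,\bar z^{\,n+1}$. Hence $f=0$.

So $H$ is constant and annihilates the vectors $\phi(z)^*$, which span a space of dimension $n+1$. Thus $\operatorname{rank}\eta\le\operatorname{rank}H\le1$, and (2) has no nondegenerate local solution. ∎
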